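# Graph Modification by Moving Disks: Dispersal Is W[1]-Hard in the Number of Moves

Claude

*Autonomous unpublished manuscript*

## Abstract

In Disk Dispersal, we are given $n$ congruent disks in the plane and may move at most $k$ of them, each by a distance of at most $d$, to remove all overlaps. Fomin et al. [ESA '23] proved that the problem is FPT with respect to $k+d$ and left open whether the parameter $k$ alone suffices.

We answer this question in the negative. We show that Disk Dispersal (1) is W[1]-hard with respect to $k$ and, under the ETH, has no $f(k)\cdot n^{o(k/\log k)}$-time algorithm, which nearly matches the simple $n^{O(k)}$ upper bound. In contrast, the problem becomes FPT with respect to $k$ if we may (2) exceed the distance by a factor of $1+\varepsilon$ for a fixed $\varepsilon>0$, or (3) move $2k$ disks.

## 1 Introduction

Graph modification asks for a few changes that place a given graph in a prescribed class. For intersection graphs of disks, it is natural to change the disks instead of the vertices and edges. Two such operations have been studied from the parameterized point of view: *scaling* a disk [4, 8] and *moving* it [7]. We consider moving, with the goal of removing all edges.

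Moving points apart is an old problem, known under the names distant representatives [6] and spreading points [1]. Demaine, Hajiaghayi, and Marx [3] studied the parameterized complexity of movement problems in graphs. Recent geometric work minimizes the total moving distance [9, 10]. Fomin et al. [7] introduced the following version, which we state for disks of diameter one.

> **Disk Dispersal**
> **Input:** A set $P$ of $n$ points with rational coordinates, $k\in\mathbb N$, and a rational $d>0$.
> **Question:** Can we move at most $k$ points, each by a Euclidean distance of at most $d$, so that any two points have distance at least $1$?

They gave a reduction to $O(d^2k^3)$ disks and an FPT-algorithm for $k+d$, and they ruled out a polynomial kernel for $k$ under standard assumptions. They also proved W[1]-hardness with respect to $k$ for a variant in which disks move only parallel to the axes. For the problem itself, they left the parameter $k$ open, and we know of no later progress.

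A reduction faces two obstacles. First, the disks are identical, so any disk within distance $d$ can take the place of any other. Second, no disk can be made immovable: the disks that block unwanted destinations may themselves be rearranged to create room.

Related techniques appear in the work of Depian and Sommer [4] on scaling. They describe the effect of a modified disk by a single threshold, its furthest unscaled neighbor, and use the budget to keep only a few candidates for it. Their hardness proof turns such thresholds into inequalities between selected gadgets, under a budget that leaves no spare operation. Our algorithms also keep only a few candidates, and our reduction follows theirs in using inequalities between gadgets, where the reach of a disk takes the role of its radius.

**Our Contributions.** We begin with algorithms. The problem can be solved in $n^{O(k)}$ time (Proposition 3.1). If the distance may be exceeded slightly, a bounded number of candidate locations suffices. This yields a parameterized approximation scheme (Theorem 3.3) and a parameterized 2-approximation for the number of moves (Theorem 3.4).

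Our main result is that the exact problem is W[1]-hard with respect to $k$, and that the exponent $O(k)$ is optimal up to a factor of $\log k$ under the ETH (Theorem 5.7). The instances are tiny perturbations of the hexagonal packing. We show in Section 4 that this packing is stable, so a solution can only exchange the occupants of lattice sites. The perturbations then decide which exchanges are within reach.

Padding the plane with blocking disks, branching on a vertex cover, and solving polynomial systems for the destinations all appear in [7]. Using inequalities to enforce equalities is standard in reductions from Grid Tiling [2].

## 2 Preliminaries

We use the standard terminology of parameterized complexity [2]. We write $[p]=\{1,\dots,p\}$, let $|\mathcal I|$ be the encoding length of an instance, and use $f$ for computable functions.

**Disks and Solutions.** We identify disks with their centers. A family of points is *$\delta$-separated* if any two members have distance at least $\delta$, and *separated* if it is 1-separated. A *conflict* is a pair of points at distance less than 1. A *$(k,d)$-solution* moves at most $k$ points, each by at most $d$, and leaves no conflict. A moved point may stay in place.

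**Observation 2.1.** *Suppose that a $(k,d)$-solution moves all points of a set $X$ that meets every conflict. Then some $(k,d)$-solution moves all points of $X$, and all its moved points start and end within distance $k(d+1)$ of $X$.*

*Proof.* Mark the points of $X$. Then repeatedly mark every moved point that starts at distance less than 1 from the destination of a marked point. Return all unmarked points to their initial positions. This creates no conflict with a marked point, and no other conflict because $P\setminus X$ is separated. Every marked point is reached from $X$ in at most $k-1$ steps of length at most $d+1$. ∎

**Known Results.** We use four results from the literature.

- **(R1)** [13] Feasibility of $m\ge2$ quadratic inequalities with rational coefficients in $v$ real variables can be decided in time $m^{O(v)}$ times a polynomial in the encoding length.
- **(R2)** [14] The first-order theory of the real numbers is decidable.
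- **(R3)** [5] In a separated set, the Voronoi cell of each point $p$ has area at least $\sqrt3/2$. Equality holds only for a regular hexagon with center $p$ and inradius $1/2$.
- **(R4)** [2, 12] Binary CSP with $\ell$ constraints and domain size $N$ is W[1]-hard with respect to $\ell$. Under the ETH, it has no $f(\ell)\cdot N^{o(\ell/\log\ell)}$-time algorithm.

## 3 Parameterized Algorithms for Disk Dispersal

**Proposition 3.1.** *Disk Dispersal can be solved in $n^{O(k)}\cdot|\mathcal I|^{O(1)}$ time.*

*Proof.* Guess the moved points. Their destinations are described by at most $2k$ variables and $O(kn)$ quadratic inequalities, so (R1) applies. ∎

### 3.1 Bounding the Number of Candidate Locations

Every solution moves a minimal vertex cover $X$ of the graph of conflicts. We branch on the at most $2^k$ such covers of size at most $k$. We may assume $X\neq\emptyset$. The set $Q=P\setminus X$ is separated, so any ball of radius $O(k)$ contains $O(k^2)$ of its points.

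If $d\ge2n$, we accept. Indeed, we can move the points of $X$ one at a time: among $n$ positions spaced 2 apart on a ray from the point, each other point blocks at most one. Hence, assume $d<2n$, and fix a rational $\varepsilon\in(0,1]$.

**Lemma 3.2.** *In $f(k,\varepsilon)\cdot|\mathcal I|^{O(1)}$ time we can compute a set $Z$ of $O(k^6/\varepsilon^2)$ points with the following property. If some $(k,d)$-solution moves $X$, then so does a $(k,(1+\varepsilon)d)$-solution in which all destinations and all moved points of $Q$ lie within distance $12k$ of $Z$. For $d<12k/\varepsilon$, this can be taken to be a $(k,d)$-solution.*

*Proof.* Let $Z_0$ be the set of integer points within distance $k(d+1)+1$ of $X$. It has polynomial size. If $d<12k/\varepsilon$, we take $Z=Z_0$ and apply Observation 2.1. Now let $d\ge12k/\varepsilon$.

**Computing $Z$.** For $0\le r,s\le k$, an *$(r,s)$-patch at $z$* consists of a set $R'\subseteq Q$ of $r$ points and a set $Y'$ of $s$ positions, all within distance $2k$ of $z$, such that $(Q\setminus R')\cup Y'$ is separated. Only $O(k^2)$ points of $Q$ matter here. By (R1), we can thus test for such a patch in $f(k)\cdot|\mathcal I|^{O(1)}$ time.

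Tile the plane with squares of side $\varepsilon d/10$. Only $O(k^3/\varepsilon^2)$ tiles meet $Z_0$. For each of them and each pair $(r,s)$, greedily choose points of $Z_0$ in the tile that admit an $(r,s)$-patch and have pairwise distance more than $10k$. Stop when $2k$ points are chosen or no further point can be added. Let $Z$ contain all chosen points.

**Correctness.** Take a solution as in Observation 2.1. Let $R$ be its moved points in $Q$, and let $Y$ be the set of all destinations. Join two members of $R\cup Y$ if their distance is less than 1. There are fewer than $2k$ members. Hence there are fewer than $2k$ components, and each is a patch at some point of $Z_0$, which we call its *anchor*.

We process these patches one at a time. If the anchor is within distance $10k$ of $Z$, we keep the patch. Otherwise, the greedy procedure chose $2k$ points for its tile and its pair $(r,s)$. Every other current anchor is within distance $5k$ of at most one of them. So some chosen point $z$ has distance more than $5k$ from all other current anchors, and we replace the patch by an $(r,s)$-patch at $z$. The new patch has distance more than 1 from all other patches. Thus, applying all patches to $Q$ still gives a separated set.

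Identify the removed points and the destinations of each old patch with those of its replacement in any order. Each of them changes its position at most once, and by at most $\sqrt2\,\varepsilon d/10+4k\le\varepsilon d/2$. Every move therefore has length at most $(1+\varepsilon)d$. ∎

### 3.2 Relaxing the Distance or the Budget

**Theorem 3.3.** *There is an $f(k,\varepsilon)\cdot|\mathcal I|^{O(1)}$-time algorithm that accepts if a $(k,d)$-solution exists and rejects if no $(k,(1+\varepsilon)d)$-solution exists.*

*Proof.* For each $X$, compute $Z$ by Lemma 3.2. Guess the moved points of $Q$ among those within distance $12k$ of $Z$. For every moved point, also guess a point of $Z$ within distance $12k$ of its destination. The number of guesses depends only on $k$ and $\varepsilon$.

Each guess leaves a system with at most $2k$ variables and $O(k^3)$ relevant inequalities, which we decide by (R1). As the distance bound we use $d$ if $d<12k/\varepsilon$, and $(1+\varepsilon)d$ otherwise. ∎

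**Theorem 3.4.** *There is an $f(k)\cdot|\mathcal I|^{O(1)}$-time algorithm that accepts if a $(k,d)$-solution exists and rejects if no $(2k,d)$-solution exists.*

*Proof.* Run the above algorithm with $\varepsilon=1/2$. It is exact for $d<24k$. For $d\ge24k$, we turn a $(k,3d/2)$-solution into a $(2k,d)$-solution by handling its long moves one at a time.

Let $p$ be moved to $y$ over a distance greater than $d$. Take $2k+1$ positions spaced 2 apart, all within distance $2k$ of the midpoint of $py$. There are at most $2k$ current destinations, so one of these positions, say $z$, has distance at least 1 from all of them.

If no unmoved point conflicts with $z$, move $p$ to $z$ instead. Otherwise, let $q$ be such a point, move $p$ to the position of $q$, and move $q$ to $y$. The result is separated and uses at most one more move. The new moves have length at most $3d/4+2k+1\le d$. ∎

## 4 A Key Building Block: Stability of the Hexagonal Packing

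Let $\Lambda$ be the triangular lattice generated by $(0,1)$ and $(\sqrt3/2,1/2)$. The first lemma is the classical fact that the hexagonal packing is *solid*, due to Fejes Tóth [11]. We include the short proof.

**Lemma 4.1.** *Let $R\subseteq\Lambda$ be finite, and let $Y$ be a finite family with $|Y|\ge|R|$. If $(\Lambda\setminus R)\cup Y$ is separated, then $Y=R$.*

*Proof.* Let $R^+$ consist of $R$ and its lattice neighbors. A lattice point outside $R^+$ keeps its six neighbors. Its Voronoi cell is therefore contained in its original hexagon, and equals it by (R3).

The other $|R^+|-|R|+|Y|$ cells partition a region of area $|R^+|\sqrt3/2$. By (R3), we have $|Y|=|R|$, and every cell is a regular hexagon centered at its point. The Voronoi neighbors of a point are its reflections in the sides of its cell. Thus one cell determines the whole diagram, and the set is $\Lambda$. ∎

**Lemma 4.2.** *Given $q\in\mathbb N$ and a rational $\beta>0$, we can compute a rational $\eta=\eta(q,\beta)\in(0,1/4)$ with the following property. If $R\subseteq\Lambda$, $|Y|=|R|\le q$, and $(\Lambda\setminus R)\cup Y$ is $(1-\eta)$-separated, then some bijection from $Y$ to $R$ moves every point by at most $\beta$.*

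*Proof.* Join two points of $R$ if their distance is at most 2, and let $R_1,R_2,\dots$ be the components. Every $y\in Y$ has a lattice point within distance $1/\sqrt3<1-\eta$, and this point must belong to $R$. Assign $y$ to its component, and let $Y_i$ be the family assigned to $R_i$. As $2-1/\sqrt3>1$, each family $(\Lambda\setminus R_i)\cup Y_i$ is $(1-\eta)$-separated.

We claim that the following holds for small $\eta$: whenever $|R_i|\le|Y_i|\le q$, the two sizes are equal and the required bijection from $Y_i$ to $R_i$ exists.

Up to lattice translations, there are finitely many possible sets $R_i$. All points of $Y_i$ lie within distance $1/\sqrt3$ of $R_i$. So from counterexamples with $\eta\to0$ we could extract a sequence in which $R_i$ and $|Y_i|$ are fixed and $Y_i$ converges. By Lemma 4.1 the limit is $R_i$, a contradiction.

For a given $\eta$, the claim concerns finitely many lattice points and is a first-order sentence over the reals. By (R2), we can test $\eta=1/8,1/16,\dots$ until it holds. Finally, no component has $|Y_i|>|R_i|$. Since $|Y|=|R|$, every component has $|Y_i|=|R_i|$, and we combine the bijections. ∎

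## 5 Dispersing Disks Is W[1]-hard

We reduce from the following problem.

> **Tuple Matching**
> **Input:** Integers $\ell$ and $T$, and two lists $A$ and $B$, each of $g$ tuples from $[T-1]^8$.
> **Question:** Can we select $\ell$ members of each list and match the $8\ell$ selected entries of $A$ bijectively to those of $B$, so that each entry of $A$ is at least as large as its partner?

**Lemma 5.1.** *Tuple Matching is W[1]-hard with respect to $\ell$. Under the ETH, it has no $f(\ell)\cdot(g+T)^{o(\ell/\log\ell)}$-time algorithm.*

*Proof.* Take a binary CSP whose constraints are indexed by $e\in\mathbb Z_\ell$. Constraint $e$ contains two occurrences of variables, $e_1$ and $e_2$. Order the occurrences of each variable cyclically, and let $o^+$ be the successor of an occurrence $o$.

For every constraint $e$ and every pair $(v,w)$ that it allows, create one member of each list with four *labels*:

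$$
\begin{aligned}
A&:\quad \langle e\rangle,\ \ \langle e,v,w\rangle,\ \ \langle e_1,v\rangle,\ \ \langle e_2,w\rangle,\\
B&:\quad \langle e+1\rangle,\ \ \langle e,v,w\rangle,\ \ \langle e_1^+,v\rangle,\ \ \langle e_2^+,w\rangle.
\end{aligned}
$$

Number the labels from 1 to $M$ and set $T=2M+1$. Replace each label $\lambda$ by the two entries $\lambda$ and $T-\lambda$. The reduction takes polynomial time.

(⇒) For a satisfying assignment, select in both lists the pairs that it uses. The two multisets of labels coincide, so we can match equal entries.

(⇐) Every tuple has sum $4T$. Hence all matched entries are equal, and the two multisets of labels coincide. The labels $\langle e,v,w\rangle$ show that both lists select the same pairs. The labels $\langle e\rangle$ show that every constraint has the same number of selected pairs, which must be one. The remaining labels show that $o$ and $o^+$ always receive the same value. Thus the selected pairs define a satisfying assignment.

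The lemma now follows from (R4). ∎

**An Overview of the Construction.** We start from a hexagonal packing, add surplus disks on the far left, and remove equally many disks on the far right. Each surplus disk starts a *chain*: it replaces a disk, which replaces another one, and so on until a vacancy is filled. The budget forces every chain to consist of three moves of nearly maximum length.

The first move of a chain enters a gadget for a member of $A$, and the second enters a gadget for a member of $B$. An entry of $A$ determines where a disk starts. An entry of $B$ determines how far an arriving disk has to travel. Gadgets can be used only as a whole.

### 5.1 The Base Layout

Write the tuples as $a^i$ and $b^i$ for $0\le i<g$, with their entries in nondecreasing order. Set

$$
k=45\ell,\qquad \eta=\eta\Big(2k,\frac1{32k^2}\Big),\qquad u=\frac{\eta}{10^4k^2T^2},\qquad H=10(g+\ell).
$$

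Choose a rational $h$ with $\sqrt3/2\le h\le\sqrt3/2+u/k$. Let $D$ be the smallest even integer that is at least $2H^2/u$, and set

$$
d=Dh+(T+\tfrac12)u .
$$

A *site* is a pair $(c,j)\in\mathbb Z^2$, with *column* $c$ and *row* $j$. Its *nominal position* is $(ch,j)$ for even $c$, and $(ch,j+\frac12)$ for odd $c$. Its two *left neighbors* are the sites of column $c-1$ whose nominal height differs from its own by $1/2$. A disk *sits at a site with offset $o$* if its center is the nominal position plus $(ou,0)$.

**Observation 5.2.** *Let disks sit at distinct sites with offsets in $[0,4T]$. If no offset is smaller than the offset at a left neighbor, then the disks are separated.*

Indeed, a disk and one at its left neighbor differ by $1/2$ vertically and by at least $\sqrt3/2$ horizontally. All other pairs differ by at least 1 in one coordinate.

We place one disk at every site, with the offsets below. Here $0\le i<g$ and $b^i_0=0$.

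| Column | Offset |
|---|---|
| at most $D-2$ | $0$ |
| $D-1$ | $0$ in rows $10i,\dots,10i+8$; otherwise $2T$ |
| $D$ | $T+a^i_t$ in row $10i+t$ for $1\le t\le8$; otherwise $2T$ |
| $D+1,\dots,2D-2$ | $2T$ |
| $2D-1$ | $2T+b^i_t$ in row $10i+t$ for $0\le t\le8$; otherwise $4T$ |
| at least $2D$ | $4T$ |

These disks are separated by Observation 5.2.

### 5.2 Surplus Disks, Vacancies, and Gadgets

We add $15\ell$ *surplus disks*. They lie $1/4$ above the nominal positions of the sites $(0,j)$ for $j\in[8\ell]$ and $(1,j)$ for $j\in[7\ell]$, and we regard them as having offset 0. We also create $15\ell$ *vacancies* by removing the disks at $(3D,j)$ for $j\in[8\ell]$ and at $(3D+1,j)$ for $j\in[7\ell]$.

Let $P_\infty$ be the resulting infinite set. The instance $P$ consists of the surplus disks and the disks at the sites with $|c|,|j|\le2kD$.

For $c\in\{D,2D\}$, *gadget $i$* in column $c$ has eight *ports* $(c,10i+t)$ for $t\in[8]$, and seven *locks* $(c+1,10i+t)$ for $t\in[7]$. The table gives three facts.

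- **(G1)** Both left neighbors of a port in column $D$ have offset 0. Every other site of column $D$ has a left neighbor with offset $2T$.
- **(G2)** At the $t$-th port of gadget $i$ in column $2D$, the larger offset of the two left neighbors is $2T+b^i_t$. Every other site of column $2D$ has a left neighbor with offset $4T$.
- **(G3)** Both left neighbors of a site in column $c+1$ are ports if and only if the site is a lock. For a lock, they are consecutive ports of its own gadget.

### 5.3 The Structure of Solutions

In this subsection, a *solution* is a $(k,d+u/4)$-solution for $P_\infty$. The small extra distance will also give a lower bound for approximation. We establish three properties.

**Property 5.3.** *Every solution moves all surplus disks. Moreover, the disks can be assigned bijectively to the sites so that unmoved disks keep their sites and the following holds. Let $x(s)\cdot u$ be the final horizontal deviation of the disk assigned to $s$ from the nominal position of $s$. Then $|x(s)|\le10T$ for all sites $s$, and*

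$$
x(s')\ge x(s)-\tfrac18\qquad\text{whenever $s$ is a left neighbor of $s'$.}\tag{1}
$$

*Proof.* **Step 1: Every disk ends near a site.** Let $R$ contain the vacancies and the sites whose disk is moved. Let $Y$ contain the final positions of all disks that are moved or surplus. Then $|Y|=|R|\le2k$.

Shift every other disk to its nominal position, and then scale the $x$-axis by $\sqrt3/(2h)$. This maps the nominal positions onto $\Lambda$. All pairwise distances are now at least $(1-4Tu)(1-2u)\ge1-\eta$.

Apply Lemma 4.2 and undo the scaling. We obtain a bijection from $Y$ to $R$ under which each point is within distance $1/(16k^2)$ of the nominal position of its site. Surplus disks start at distance at least $1/4$ from all nominal positions, so they are moved. Consequently, $|R|\le k$.

**Step 2: Vertical deviations.** Let $(\xi_s,\zeta_s)$ be the final deviation from the nominal position at site $s$. Outside $R$, we have $0\le\xi_s\le4Tu$ and $\zeta_s=0$. Put

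$$
\xi=\max\{4Tu,\ \max_s|\xi_s|\},\qquad \zeta=\max_s|\zeta_s|.
$$

Both values are at most $1/(16k^2)$. If $s'$ is directly above $s$ in a column, separation gives

$$
1+\zeta_{s'}-\zeta_s\ge\sqrt{1-4\xi^2}\ge1-4\xi^2 .
$$

From any site, we reach a site outside $R$ within $k$ steps upward and within $k$ steps downward. Hence $\zeta\le4k\xi^2$.

**Step 3: Horizontal deviations.** If $s$ is a left neighbor of $s'$, separation gives

$$
h+\xi_{s'}-\xi_s\ \ge\ \sqrt{1-(\tfrac12+2\zeta)^2}\ \ge\ \tfrac{\sqrt3}2-2\zeta ,
$$

where the last inequality holds because $\zeta\le1/10$. Thus $\xi_{s'}\ge\xi_s-\kappa$ for $\kappa=u/k+8k\xi^2$.

We also reach a site outside $R$ within $k$ such steps to the left and within $k$ such steps to the right. Hence $-k\kappa\le\xi_s\le4Tu+k\kappa$ for all $s$, and

$$
\xi\le4Tu+u+8k^2\xi^2\le5Tu+\xi/2 .
$$

This yields $\xi\le10Tu$, and therefore $\kappa\le u/k+800kT^2u^2\le u/8$. ∎

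**Property 5.4.** *The moves of a solution form $15\ell$ chains of three moves each. Of these, $8\ell$ visit the columns $0,D,2D,3D$, and $7\ell$ visit the columns $1,D+1,2D+1,3D+1$. A disk that starts with offset $o$ and ends at site $s$ satisfies*

$$
x(s)\le o+T+\tfrac34 .\tag{2}
$$

*Proof.* Follow a surplus disk to its final site. Unless this site is a vacancy, its original disk has moved, and we follow that disk in turn. Since the assignment in Property 5.3 is a bijection, we obtain $15\ell$ disjoint chains that end at the $15\ell$ vacancies.

A move advances by at most $D$ columns, because $(D+1)h-14Tu>d+u/4$. Every chain advances by at least $3D-1$ columns and so has at least three moves. As $k=3\cdot15\ell$, every chain has exactly three moves, and there are no other moves.

The $8\ell$ chains from column 0 cannot reach column $3D+1$. They thus fill the $8\ell$ vacancies in column $3D$, and the other chains end in column $3D+1$. Hence every move advances by exactly $D$ columns. Its horizontal length is $Dh+(x(s)-o)u\le d+u/4$, which gives (2). ∎

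**Property 5.5.** *For each $c\in\{D,2D\}$, the disks that a solution moves out of column $c$ are exactly those at the ports of $\ell$ gadgets.*

*Proof.* Call a site *used* if its original disk is moved. By Property 5.4, column $c$ has $8\ell$ used sites, column $c+1$ has $7\ell$, and column $c-1$ has none.

First let $c=D$. The arriving disks start with offset 0. By (2) and (1), every left neighbor $s$ of a used site in column $D$ or $D+1$ satisfies $x(s)\le T+7/8$. By (G1), every used site in column $D$ is therefore a port. Moreover, all initial offsets in column $D$ are at least $T+1$. So both left neighbors of a used site in column $D+1$ are used.

For $c=2D$, the arriving disks start with offset at most $2T$, and the corresponding bound is $x(s)\le3T+7/8<4T$. We obtain the same two conclusions from (G2) and the fact that all initial offsets in column $2D$ equal $4T$.

By (G3), every used site in column $c+1$ is a lock between two used ports. A gadget with $p\ge1$ used ports thus has at most $p-1$ used locks. If $m$ gadgets have a used port, then $7\ell\le8\ell-m$, so $m\le\ell$. These gadgets contain $8\ell$ used ports in total. Hence $m=\ell$, and all their ports are used. ∎

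### 5.4 Correctness of the Reduction

**Lemma 5.6.** *If the Tuple Matching instance is a yes-instance, then $P$ has a $(k,d)$-solution. Conversely, if $P$ has a $(k,d+u/4)$-solution, then the Tuple Matching instance is a yes-instance.*

*Proof.* (⇒) Take the gadgets of the selected members of $A$ in column $D$ and those of the selected members of $B$ in column $2D$. We make three rounds of $15\ell$ moves.

1. Move the surplus disks of column 0 to the selected ports in column $D$, and those of column 1 to the selected locks in column $D+1$. All arrive with offset 0.
2. Move the original disks of these ports to the selected ports in column $2D$, following the matching. A disk arriving at a port with entry $b$ receives offset $2T+b$. Move the original disks of the locks to the selected locks in column $2D+1$, with offset $3T$.
3. Move the original disks of the selected ports and locks in columns $2D$ and $2D+1$ to the vacancies in columns $3D$ and $3D+1$, respectively, with offset $4T$.

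By (G1)–(G3), no final offset is smaller than the offset at a left neighbor. The result is thus separated by Observation 5.2.

Every move advances by $D$ columns and increases the offset by at most $T$. For the ports in round 2, this holds because $(2T+b)-(T+a)\le T$ for matched entries $a\ge b$. Every move has vertical length at most $H$. Since $H^2\le Dhu$, its squared length is at most

$$
(Dh+Tu)^2+Dhu\le d^2 .
$$

(⇐) Every conflict of $P$ involves a surplus disk. Apply Observation 2.1 to the set of moved disks that belong to a conflict. As $d+u/4+1\le D$ and $8\ell+3\le D$, we may assume that all moved disks start and end within distance $(k+1)D$ of the origin. The disks of $P_\infty\setminus P$ have distance more than $1.7kD$ from the origin. The same moves therefore form a solution for $P_\infty$.

By Property 5.5, this solution selects $\ell$ members of each list. By Property 5.4, the moves from column $D$ to column $2D$ form a bijection between their entries. Suppose that a disk moves from a port with entry $a$ to a port $s$ with entry $b$. No disk of column $2D-1$ is moved, so (G2), (1), and (2) give

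$$
2T+b-\tfrac18\ \le\ x(s)\ \le\ (T+a)+T+\tfrac34 .
$$

Since $a$ and $b$ are integers, $a\ge b$. ∎

**Theorem 5.7.** *Disk Dispersal is W[1]-hard with respect to $k$. Under the ETH, it cannot be solved in $f(k)\cdot|\mathcal I|^{o(k/\log k)}$ time.*

*Proof.* The number $\eta$ is computable from $\ell$, and $P$ has $O(k^2D^2)$ points. So the instance can be constructed in $f(\ell)\cdot(g+T)^{O(1)}$ time. Since $k=45\ell$, the theorem follows from Lemmas 5.1 and 5.6. ∎

For $\varepsilon=u/(4d)$, we have $1/\varepsilon\le f(\ell)\cdot(g+T)^{O(1)}$. Lemma 5.6 thus also limits how far the approximation scheme can be improved.

**Corollary 5.8.** *Unless FPT = W[1], the running time in Theorem 3.3 cannot be improved to $f(k)\cdot(|\mathcal I|/\varepsilon)^{O(1)}$.*

## 6 Concluding Remarks

We settled the parameterized complexity of Disk Dispersal with respect to the number of moves. The exact problem is W[1]-hard, while it becomes tractable when either of its two bounds is relaxed.

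**Tight Bounds.** Our upper and lower bounds differ by a factor of $\log k$ in the exponent. The gap is inherited from (R4), and we have not closed it.

**Further Open Questions.** We do not know the best factor for the number of moves that can be achieved in FPT time when $d$ must be respected exactly. It would also be interesting to use Lemma 4.2 for other problems in which disks cannot be declared immovable, including those that allow both moving and scaling.
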